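\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Maintheorem}[Theorem]{Main Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Imp}{\mathrm{Imp}}
\newcommand{\DD}{\mathrm{DD}}
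\newcommand{\ev}{\mathrm{ev}}
\newcommand{\oclass}{\mathfrak{or}}
\newcommand{\vac}{\mathbf{1}}
\renewcommand{\L}{\mathrm{L}}

\title{The Characteristic Classes of the Loop Space\\
Clifford Algebra Bundle: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ludewig's theorem, which expresses the two
characteristic classes of the Clifford von Neumann algebra bundle on loop space
through the transgressions of $w_2$ and $p_1$. We reduce the integral identities
to a single bundle over $S^1\times\CP^1$. There they hold because the
implementers of Bott's family of loops send the vacuum to the tautological line.

\medskip
\noindent\emph{Key words:} loop spaces; Clifford algebra; Dixmier--Douady class;
transgression

\noindent\emph{2020 Mathematics Subject Classification:} 53C27; 55R40; 22E67
\end{abstract}

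\section{Introduction}

The complex Clifford algebra bundle of an oriented Riemannian manifold $X$ has
Dixmier--Douady class $W_3(X)$, the obstruction to a spin$^c$ structure.
Ludewig \cite{Lud} found the counterpart of this fact on the smooth loop space
$\L X$. He completed the Clifford algebras of its tangent spaces to a bundle
$\A_{\L X}$ of super von Neumann algebras. Such a bundle has a Dixmier--Douady
class in $H^3(\L X,\Z)$ and an orientation class in $H^1(\L X,\Z_2)$. The aim of
this paper is a short proof of his formulas for these classes.

\begin{Maintheorem}[{\cite[Main Theorem 1.1]{Lud}}]\label{Main}
For every oriented Riemannian manifold $X$ of dimension $d\geq5$,
\[
 \oclass(\A_{\L X})=\tau(w_2(X)),\qquad 2\cdot\DD(\A_{\L X})=\tau(p_1(X)),
\]
where $\tau$ is transgression to the loop space. If $X$ is spin, then
$\DD(\A_{\L X})=\tau\big(\tfrac12p_1(X)\big)$.
\end{Maintheorem}

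The same argument yields the refinement in terms of the loop spin class
(Theorem~\ref{Refined}) and the version twisted by the M\"obius bundle
(Theorem~\ref{Twisted}). The hypothesis $d\geq5$ can be dropped
(Remark~\ref{LowDimensions}).

The proof in \cite{Lud} passes through the restricted orthogonal group. It uses
the homotopy type of this group, a connectivity theorem for the map into it from
$\Omega\SO(d)$, and the theorem that the bundle of implementers generates its
second cohomology. Together with McLaughlin's results on transgression
\cite{McL}, these give the formulas up to sign. The sign is then found by a
calculation with Chern--Simons forms and Lie algebra cocycles.

We need none of these ingredients. The two sides of each formula are universal
classes on $B\L\SO(d)$, and they lie in a subgroup of $\Z$ or of $\Z_2$. It is
therefore enough to compare them on one bundle on which they do not vanish; we
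never have to know that any class is a generator of $H^3$. We take the bundle
clutched by the loops
\[
 b_\ell(t)=e^{it}\ \text{on }\ell,\qquad b_\ell(t)=1\ \text{on }\ell^\perp,
 \qquad \ell\in\CP^1 .
\]
The only calculation in Fock space is that an implementer of $b_\ell$ maps the
vacuum into the line $\ell$. The parity of this line gives $\oclass$, and its
Chern class gives $\DD$, sign included.

The method has several precedents. The closest are the following two. Alekseev
and Meinrenken \cite{AM} outline a computation of the equivariant class of a
related graded Dixmier--Douady bundle over $\SO(n)$ by restriction to $\SO(2)$.
Harju and Mickelsson \cite{HM} compute the class of a projective Fock bundle over
$S^1\times M$ obtained from a line bundle on $M$ and the shift operator. Our test
bundle is their example for the tautological bundle on $\CP^1$, with the
complementary line bundle added so that there is a global clutching function.
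The action of such shifts on Fock space is classical, and Toledano Laredo
\cite{TL} uses it to find the level of the Fock representations of
$\L\Spin(2n)$. The family $b_\ell$ goes back to Bott \cite{Bott}, and the
description of implementers by their value on the vacuum underlies the Pfaffian
line bundle of \cite[Chapter 12]{PS}. For transgression we use the caloron
correspondence, as in \cite{MS}. Our contribution is to combine these ideas into
a direct proof of the integral theorem.

\section{Bundles of super von Neumann algebras}

In this section, we compute characteristic classes of bundles obtained by
clutching, and we recall the classes $\oclass$ and $\DD$. Cohomology has integer
coefficients unless others are indicated, and principal bundles are numerable.

\subsection{Clutching}

Let $K$ be a topological group and let $q\colon(EK,K)\to(BK,*)$ be its universal
bundle, with $K$ included as the fiber over the base point. For $k\geq1$, the
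\emph{cohomology suspension} $\tilde\tau\colon H^k(BK,R)\to H^{k-1}(K,\{1\};R)$ is
defined by
\[
 \delta\,\tilde\tau(a)=q^*a\in H^k(EK,K;R).
\]
It is natural in $K$. We write $a(P)$ for the value of the characteristic class
$a$ on a principal bundle $P$.

Let $\T$ be the interval $[0,1]$ with its end points identified, and let
$y\in H^1(\T)$ be the positive generator. A map $\phi\colon Y\to K$ on a compact
manifold $Y$ defines a principal $K$-bundle over $\T\times Y$,
\[
 P_\phi=\big([0,1]\times Y\times K\big)\big/\,(1,m,g)\sim(0,m,\phi(m)g).
\]

\begin{Lemma}\label{Clutching}
For $a\in H^k(BK,R)$, $k\geq1$, we have $a(P_\phi)=y\smile\phi^*\tilde\tau(a)$.
\end{Lemma}

\begin{proof}
As $EK$ is contractible, there is a homotopy $h\colon[0,1]\times Y\to EK$ from the
constant map $1$ to $\phi$. Then $(r,m,g)\mapsto h(r,m)g$ is a bundle map
$P_\phi\to EK$, so $qh$ induces a classifying map of $P_\phi$. The class
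$h^*q^*a=h^*\delta\tilde\tau(a)$ is the coboundary of the class on
$\{0,1\}\times Y$ which is $0$ at $r=0$ and $\phi^*\tilde\tau(a)$ at $r=1$. This
coboundary is the product of the positive generator of $H^1([0,1],\{0,1\})$ with
$\phi^*\tilde\tau(a)$.
\end{proof}

\subsection{The two characteristic classes}

Let $\F=\F^0\oplus\F^1$ be a separable super Hilbert space with both summands of
infinite dimension. We consider super von Neumann algebras $A$ with $A=\B(\F)$
(\emph{even kind}) or $A\,\bar\otimes\,\Cl_1=\B(\F)$ (\emph{odd kind}). Let
$\Aut(A)$ be the group of grading-preserving $*$-automorphisms, with the
u-topology.

An element of $\Aut(A)$, extended by the identity of $\Cl_1$ in the odd case, is
conjugation by a unitary $U$ of $\F$, unique up to a phase. This defines a
continuous homomorphism $\Aut(A)\to\PU(\F)$, where $\U(\F)$ has the strong
topology \cite[Corollary 3.8]{Haa}. If $\Gamma$ is the grading operator, then
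$\Gamma U\Gamma$ induces the same automorphism as $U$. It is thus a multiple of
$U$, and the factor is $\pm1$ because $\Gamma^2=1$. So $U$ is even or odd, and we
obtain the parity homomorphism $\varepsilon\colon\Aut(A)\to\Z_2$. The
\emph{canonical circle bundle} $\widehat{G}\to\Aut(A)$ is the pullback of the
principal $\U(1)$-bundle $\U(\F)\to\PU(\F)$.

The group $\U(\F)$ is contractible \cite{DD}. Hence $\PU(\F)$ is a $K(\Z,2)$, and
$\tilde\tau\colon H^3(B\PU(\F))\to H^2(\PU(\F))$ is an isomorphism.

\begin{Definition}[characteristic classes]\label{Classes}
The class $\oclass\in H^1(B\Aut(A),\Z_2)$ is the pullback along $B\varepsilon$ of
the generator of $H^1(B\Z_2,\Z_2)$. The class $\DD\in H^3(B\Aut(A))$ is the
pullback of the class on $B\PU(\F)$ whose suspension is the first Chern class of
$\U(\F)\to\PU(\F)$.
\end{Definition}

By naturality,
\begin{equation}\label{Suspensions}
 \tilde\tau(\oclass)=\varepsilon,\qquad \tilde\tau(\DD)=c_1(\widehat G).
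\end{equation}
The classes of a bundle with fiber $A$ are those of its principal
$\Aut(A)$-bundle.

\begin{Remark}
These are the classes of \cite[Section 2.3 and Appendix A]{Lud}. There, $\oclass$
is the only non-zero element of $H^1(B\Aut(A),\Z_2)$. Our class is non-zero since
$\varepsilon$ is onto: use a unitary exchanging $\F^0$ and $\F^1$ in the even
case, and the odd generator of $\Cl_1$ in the odd case. The class $\DD$ is
specified there by the second equation in \eqref{Suspensions}. In the odd case
one has $A\cong\B(\F')\otimes\Cl_1$ for an ungraded Hilbert space $\F'$, and both
descriptions of the circle bundle give $\U(\F')\times\Z_2\to\PU(\F')\times\Z_2$.
\end{Remark}

\section{Clifford von Neumann algebras}

In this section, we recall the typical fiber of $\A_{\L X}$ and determine the
implementers of the loops $b_\ell$.

\subsection{Fock space and implementers}

Let $S^1=\R/2\pi\Z$ and $z=e^{it}$. Put $H^d=L^2(S^1,\R^d)$, and let
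$L^d\subset H^d_\C$ be the closed span of the functions $\xi z^n$ with
$\xi\in\C^d$ and $n\geq1$. Set $H=H^d$ if $d$ is even and $H=H^d\oplus\R$ if $d$
is odd. The orthogonal complement of $L^d\oplus\overline{L^d}$ in $H_\C$ is
$\C^d$, respectively $\C^d\oplus\C$, and we choose a Lagrangian $L_0$ in it. Then
$L=L_0\oplus L^d$ is a Lagrangian in $H_\C$, that is, $L^\perp=\overline L$.

The Fock space $\F=\Lambda L$ is the Hilbert exterior algebra of $L$, graded by
parity, with vacuum $\vac\in\Lambda^0L$. The Fock representation $\pi$ of the
Clifford algebra of $H$ is given by
\[
 \pi(v)=v\wedge{}\cdot{}\,,\qquad \pi(\overline v)=\pi(v)^*,\qquad v\in L .
\]
Other normalizations of the Clifford relation multiply these operators by
non-zero constants, which has no effect on what follows.

A loop $g\in\L\SO(d)$ acts on $H^d$ by pointwise multiplication, and trivially on
the summand $\R$. An \emph{implementer} of $g$ is a unitary $U$ with
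\[
 U\pi(v)U^*=\pi(gv),\qquad v\in H_\C .
\]
The definition of $\A_{\L X}$ rests on the following classical facts. The
representation $\pi$ is irreducible \cite[Theorem 2.4.2]{PR}. Every
$g\in\L\SO(d)$ has an implementer, and $g\mapsto[U]$ is a continuous homomorphism
$\L\SO(d)\to\PU(\F)$; see \cite{SS}, \cite[Section 6]{Ara} and
\cite[Proposition 6.3.1 and Chapter 12]{PS}.

Let $A_d$ be the von Neumann algebra generated by $\pi(H^d)$. It is $\B(\F)$ for
even $d$, while $A_d\,\bar\otimes\,\Cl_1=\B(\F)$ for odd $d$, with $\Cl_1$
generated by the summand $\R$. Two choices of $L_0$ give unitarily equivalent
representations, so the super algebra $A_d$ does not depend on this choice.
Conjugation by implementers defines a continuous homomorphism
\[
 \theta\colon\ \L\SO(d)\longrightarrow\Aut(A_d).
\]
The fiber of the circle bundle $\Imp=\theta^*\widehat G$ over $g$ is the set of
implementers of $g$.

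\subsection{Implementers over the Bott sphere}

Let $d\geq4$. Writing $\R^d=\C^2\oplus\R^{d-4}$, we have $\U(2)\subset\SO(d)$. For
a complex line $\ell\subset\C^2$, let $b_\ell(t)\in\U(2)$ be multiplication by
$e^{it}$ on $\ell$ and the identity on $\ell^\perp$. This defines a map
\[
 b\colon\ \CP^1\longrightarrow\L\SO(d).
\]
Let $\lambda\to\CP^1$ be the tautological line bundle and put $u=c_1(\lambda)$.

\begin{Proposition}\label{Vacuum}
The implementers of $b_\ell$ are odd, and $b^*\Imp$ is isomorphic to the unit
circle bundle of $\lambda$. In particular, $c_1(b^*\Imp)=u$.
\end{Proposition}

\begin{proof}
The complexification of the real vector space $\C^2$ is the orthogonal sum
$W\oplus\overline W$ of the eigenspaces of its complex structure for $i$ and $-i$.
We identify $W$ with $\C^2$ as a unitary representation of $\U(2)$, so that
$\ell\subset W$. Choose $L_0$ to contain $W$. Then $\ell\subset L=\Lambda^1L$ is a
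line in $\F$.

The loop $b_\ell$ multiplies $\ell$-valued functions by $z$ and
$\overline\ell$-valued functions by $z^{-1}$, and it fixes every vector orthogonal
to both kinds. We have
\[
 \overline L=\bigoplus_{n\leq-1}\ell z^n\ \oplus\ \bigoplus_{n\leq0}\overline\ell z^n\ \oplus\ V,
\]
where $V$ consists of such fixed vectors. Therefore
\begin{equation}\label{Shift}
 b_\ell\overline L=\ell\oplus\overline{L\ominus\ell}.
\end{equation}

Let $U$ implement $b_\ell$. Since $\pi(\overline L)$ annihilates $\vac$, the space
$\pi(b_\ell\overline L)$ annihilates $U\vac$. By \eqref{Shift}, the vector $U\vac$
is killed by contraction with all vectors of $L\ominus\ell$, so it lies in
$\Lambda\ell=\C\vac\oplus\ell$. It is also killed by exterior multiplication with
$\ell$. Hence
\[
 U\vac\in\ell .
\]
This shows that $U$ is odd. Moreover, $U\mapsto U\vac$ is a continuous
$\U(1)$-equivariant map over $\CP^1$ from $b^*\Imp$ to the unit circle bundle of
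$\lambda$. Any such map is an isomorphism.
\end{proof}

\section{The Clifford algebra bundle and its classes}

In this section, we write both sides of the formulas in
Main Theorem~\ref{Main} as universal classes, and we compare them on the bundle
$P_b$.

\subsection{The bundle and transgression}

Let $\SO(X)$ be the oriented frame bundle of $X$. Since $\SO(d)$ is connected,
$\L\SO(X)\to\L X$ is a principal $\L\SO(d)$-bundle. The bundle of
\cite[Section 4.1]{Lud} is
\[
 \A_{\L X}=\L\SO(X)\times_{\L\SO(d)}A_d .
\]
We denote the pullbacks of $\oclass$ and $\DD$ to $B\L\SO(d)$ along $B\theta$ by
the same symbols. Their values on $\L\SO(X)$ are the classes of $\A_{\L X}$.

Let $x\in H^1(S^1)$ be the positive generator. For any space $S$, fiber
integration over $S^1\times S\to S$ is given by $\int_{S^1}(x\smile a+a')=a$, for
classes $a$, $a'$ on $S$. Transgression is the map $\tau=\int_{S^1}\circ\,\ev^*$,
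where $\ev\colon S^1\times\L X\to X$ is evaluation.

Let $G$ be a compact connected Lie group. A principal $\L G$-bundle $P\to S$
defines a principal $G$-bundle over $S^1\times S$,
\[
 P^\flat=\big(S^1\times P\times G\big)\big/\,(t,p\gamma,g)\sim(t,p,\gamma(t)g),
 \qquad\gamma\in\L G .
\]
For $c\in H^k(BG,R)$, we define the characteristic class
$\tau(c)\in H^{k-1}(B\L G,R)$ by
\[
 \tau(c)(P)=\int_{S^1}c(P^\flat).
\]
This is natural in $G$. If $P=\L Q$ for a principal $G$-bundle $Q\to X$, then
$(t,p,g)\mapsto p(t)g$ identifies $P^\flat$ with $\ev^*Q$, so
\begin{equation}\label{Looped}
 \tau(c)(\L Q)=\tau(c(Q)).
\end{equation}
Let $\iota\colon BG\to B\L G$ be induced by the inclusion of the constant loops.
If the structure group of $P$ reduces to the constant loops, then $P^\flat$ is
pulled back from $S$. Thus
\begin{equation}\label{Constant}
 \iota^*\tau(c)=0.
\end{equation}

We use the following standard facts, valid for $d\geq5$. We have
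$\pi_1(\SO(d))=\Z_2$, $\pi_2(\SO(d))=0$ and $H^3(\SO(d))\cong\Z$; for the last,
see \cite[Section 3.D]{Hat}. The first two give $H^3(B\SO(d))\cong\Z_2$ by the
Hurewicz and universal coefficient theorems. The non-zero element of this group
is $W_3$.

\begin{Lemma}\label{Detection}
Let $d\geq5$.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] $H^1(B\L\SO(d),\Z_2)\cong\Z_2$.
\item[$(ii)$] The kernel $C$ of $\iota^*\colon H^3(B\L\SO(d))\to H^3(B\SO(d))$ is
isomorphic to a subgroup of $\Z$.
\item[$(iii)$] $H^3(B\L\Spin(d))$ is torsion free.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $\L G=\Omega G\rtimes G$, and the smooth based loop group $\Omega G$ is
homotopy equivalent to the continuous one. Hence
$\pi_k(\L G)\cong\pi_{k+1}(G)\times\pi_k(G)$. So $B\L\SO(d)$ has fundamental group
$\Z_2$ and $B\L\Spin(d)$ is $2$-connected, which gives (i) and (iii).

For (ii), let $G=\SO(d)$. Evaluation at $t=0$ induces a fibration
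$\ev_0\colon B\L G\to BG$ with fiber $B\Omega G\simeq G$ and section $\iota$. The
section identifies $C$ with $H^3(B\L G,BG)$. Consider the relative Serre spectral
sequence
\[
 E_2^{p,q}=H^p\big(BG,\tilde H^q(G)\big)\ \Longrightarrow\ H^{p+q}(B\L G,BG).
\]
The rows $q=0,1$ vanish since $G$ is connected with finite fundamental group. The
column $p=1$ vanishes since $BG$ is simply connected. In total degree three, only
$E_2^{0,3}=H^3(G)\cong\Z$ remains, and $C=E_\infty^{0,3}$ is a subgroup of it.
\end{proof}

\subsection{Proof of the main theorem}

Let $P_b\to\T\times\CP^1$ be the principal $\L\SO(d)$-bundle clutched by $b$. We
omit the cup product from the notation. The class $yu$ generates
$H^3(\T\times\CP^1)\cong\Z$.

\begin{Lemma}\label{Test}
We have
\[
 \oclass(P_b)=y=\tau(w_2)(P_b)\ \text{ in }H^1(\T\times\CP^1,\Z_2),\qquad
 \DD(P_b)=yu,\qquad \tau(p_1)(P_b)=2yu .
\]
\end{Lemma}

\begin{proof}
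The values of $\oclass$ and $\DD$ follow from Lemma~\ref{Clutching},
equation~\eqref{Suspensions} and Proposition~\ref{Vacuum}.

The vector bundle $E\to S^1\times\T\times\CP^1$ associated to $P_b^\flat$ is
clutched by $(t,\ell)\mapsto b_\ell(t)$. By the definition of $b_\ell$,
\[
 E=(N\otimes\lambda)\oplus\lambda^\perp\oplus\R^{d-4},
\]
where $N\to S^1\times\T$ is the complex line bundle clutched by $e^{it}$. It has
$c_1(N)=xy$; the sign is checked in Appendix~\ref{Signs}. The two complex line
bundles in $E$ thus have Chern classes $xy+u$ and $-u$. The cohomology of the base
is torsion free, so
\[
 w_2(E)=xy \bmod 2,\qquad p_1(E)=(xy+u)^2+u^2=2xyu .
\]
Integration over $S^1$ gives $y$ and $2yu$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{Main}]
By Lemma~\ref{Test}, the classes $\oclass$ and $\tau(w_2)$ are both non-zero in
$H^1(B\L\SO(d),\Z_2)\cong\Z_2$, so they are equal.

The class $\tau(p_1)$ lies in $C$ by \eqref{Constant}, and $2\cdot\DD$ lies in $C$
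because $H^3(B\SO(d))\cong\Z_2$. Evaluation on $P_b$ is a homomorphism $C\to\Z$
which takes the same non-zero value on these two classes, by Lemma~\ref{Test}. A
non-zero homomorphism from a subgroup of $\Z$ to $\Z$ is injective. Hence
\begin{equation}\label{Universal}
 \oclass=\tau(w_2),\qquad 2\cdot\DD=\tau(p_1)\qquad\text{on }B\L\SO(d).
\end{equation}
Evaluating on $\L\SO(X)$ and using \eqref{Looped}, we obtain the first two
formulas.

On $B\Spin(d)$, we have $p_1=2\cdot\frac12p_1$. So \eqref{Universal} pulls back to
$2\cdot\DD=2\cdot\tau(\frac12p_1)$ on $B\L\Spin(d)$, and
Lemma~\ref{Detection}\,(iii) allows us to cancel the factor $2$. If $X$ has a spin
structure $\Spin(X)$, then $\L\Spin(X)$ is a principal $\L\Spin(d)$-bundle
inducing $\L\SO(X)$. Evaluating on it gives the last formula.
\end{proof}

\begin{Remark}\label{LowDimensions}
The theorem holds for all $d\geq1$. Indeed, write $\F_d$ for the Fock space in
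dimension $d$. Then $\F_{4+d}=\F_4\otimes\F_d$, where $w\in H^4$ acts by
$\pi(w)\otimes1$ and the remaining generators $v$ act by $\Gamma\otimes\pi(v)$. If
$U$ implements $g\in\L\SO(d)$, then $1\otimes U$ implements
$1\oplus g\in\L\SO(4+d)$. The map $U\mapsto1\otimes U$ preserves parity and is
$\U(1)$-equivariant. By Definition~\ref{Classes}, the classes $\oclass$ and $\DD$
of $B\L\SO(4+d)$ therefore restrict to those of $B\L\SO(d)$. As $w_2$, $p_1$ and
$\frac12p_1$ are stable classes, the universal identities restrict as well.
\end{Remark}

\subsection{The loop spin class and the twisted bundle}

We finish with the two further results of \cite[Sections 4.3 and 4.4]{Lud}.

\begin{Theorem}\label{Refined}
Let $d\geq5$. There is exactly one class $\mathfrak S\in H^3(B\L\SO(d))$ with
$2\cdot\mathfrak S=\tau(p_1)$ and $\iota^*\mathfrak S=0$. Its value
$\mathfrak S(X)$ on $\L\SO(X)$ satisfies
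\[
 \DD(\A_{\L X})=\mathfrak S(X)+\ev_0^*W_3(X).
\]
\end{Theorem}

\begin{proof}
Uniqueness holds because $C$ is torsion free. It suffices to show that
$\iota^*\DD=W_3$, for then $\mathfrak S=\DD-\ev_0^*W_3$ has both properties by
\eqref{Universal}.

A constant loop $g\in\SO(d)$ preserves $L^d$. In $\F=\Lambda L_0\otimes\Lambda L^d$,
the first factor is a spinor module, and $g$ is implemented by
$s\otimes\Lambda g$, where $s\in\Spin(d)$ lifts $g$. So $\Imp$ restricts on
$\SO(d)$ to $\Spin(d)\times_{\Z_2}\U(1)$. The Chern class of this bundle is the
Bockstein of the non-zero element of $H^1(\SO(d),\Z_2)$, and it is non-zero
because $H^1(\SO(d))=0$. By \eqref{Suspensions}, we get $\iota^*\DD\neq0$, that
is, $\iota^*\DD=W_3$.
\end{proof}

The twisted bundle $\A^{\mathbb S}_{\L X}$ is defined in the same way as
$\A_{\L X}$, with $H$ replaced by the space of antiperiodic $\R^d$-valued $L^2$
functions and $L$ by the Lagrangian spanned by the $\xi z^{n+1/2}$ with
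$\xi\in\C^d$ and $n\geq0$.

\begin{Theorem}\label{Twisted}
For $d\geq5$, we have $\oclass(\A^{\mathbb S}_{\L X})=\tau(w_2(X))$ and
$\DD(\A^{\mathbb S}_{\L X})=\mathfrak S(X)$.
\end{Theorem}

\begin{proof}
Equation \eqref{Shift} holds with the line $\ell z^{1/2}$ in place of $\ell$ on the
right-hand side. Hence Proposition~\ref{Vacuum} and \eqref{Universal} remain
valid. Constant loops $g$ now preserve $L$ and are implemented by $\Lambda g$. So
$\SO(d)\to\PU(\F)$ lifts to a homomorphism into the contractible group $\U(\F)$,
and $\iota^*\DD=0$. The uniqueness in Theorem~\ref{Refined} gives
$\DD=\mathfrak S$.
\end{proof}

\appendix
\section{Sign conventions}\label{Signs}

In this appendix, we list the conventions on which the sign of the formula for
$\DD$ depends, and we verify the sign of $c_1(N)$.

The Lagrangian $L^d$ consists of the positive Fourier modes, and it acts by
exterior multiplication. The class $\DD$ is normalized by \eqref{Suspensions}. The
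Chern class of a circle bundle is that of the associated line bundle. It is
represented by $\frac{i}{2\pi}F$, where $F$ is the curvature of a connection, and
a complex line bundle has $p_1=c_1^2$. Finally, our fiber integration inserts the
velocity of the loop into the first argument of a differential form,
\[
 \tau(\alpha)_\gamma(X_1,\dots,X_{k-1})
 =\int_{S^1}\alpha\big(\gamma'(t),X_1(t),\dots,X_{k-1}(t)\big)\,dt .
\]
This is the formula displayed for $k=3$ in \cite[Appendix A]{Lud}, and we use it
in every degree. Inserting the velocity into the last argument instead would
replace $\tau$ by $-\tau$ in even degrees, in particular on $p_1$ and
$\frac12p_1$.

The bundle $N$ is obtained from $S^1\times[0,1]\times\C$ by identifying $(t,1,v)$
with $(t,0,e^{it}v)$. Its sections are the functions $f$ on $S^1\times\R$ with
$f(t,r+1)=e^{-it}f(t,r)$. The operator $d+ir\,dt$ preserves this condition, so it
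is a connection on $N$, with curvature $F=i\,dr\wedge dt$. Therefore
\[
 c_1(N)=\Big[\frac{i}{2\pi}F\Big]=\Big[\frac{dt}{2\pi}\wedge dr\Big]=xy .
\]

\end{document}
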